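\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{The number of $k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"odl showed that for $k\geq 4$ there are $2^{\Theta(n^2)}$ $k$-critical graphs on $n$ vertices. We determine the constant in the exponent for every sufficiently large $k$: their number is $2^{(1-1/(k-4))n^2/2+o(n^2)}$, and almost all of them are close to being $(k-4)$-partite. The lower bound holds for all $k\geq 6$. The upper bound combines the regularity lemma with an entropy estimate and a parity argument.
\end{abstract}

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all of its proper subgraphs are $(k-1)$-colorable. The $3$-critical graphs are the odd cycles, but for $k\geq 4$ the class is much richer. Dirac~\cite{Dirac} (for $k\geq 6$) and Toft~\cite{Toft70} (for $k\geq 4$) found $k$-critical graphs with quadratically many edges; see Luo, Ma and Yang~\cite{LMY} for the history of this extremal question. R\"odl (see~\cite{Toft95}) proved that for each $k\geq 4$ there is $c>0$ such that at least $2^{cn^2}$ graphs on $n$ vertices are $k$-critical when $n$ is large. In the other direction, Stiebitz~\cite{Stiebitz} showed that a $k$-critical graph has $o(n^{k-1})$ copies of $K_{k-1}$. Together with the removal lemma and the Erd\H{o}s--Kleitman--Rothschild theorem~\cite{EKR}, this bounds the number of $k$-critical graphs by $2^{(1-1/(k-2))n^2/2+o(n^2)}$. These results leave the following problem, which to our knowledge has not been solved for any $k\geq 4$.

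\begin{problem}
Determine the number of $k$-critical graphs on $n$ vertices up to a factor of $2^{o(n^2)}$.
\end{problem}

At this precision it does not matter whether the graphs are labeled. We solve the problem for all but finitely many $k$. First we give a construction.

\begin{theorem}\label{thm_lower}
For every fixed $k\geq 6$, there are at least $2^{\left(1-\frac1{k-4}\right)n^2/2-o(n^2)}$ $k$-critical graphs with vertex set $[n]$.
\end{theorem}

Our main result is that this is sharp for large $k$. The proof also describes a typical critical graph.

\begin{theorem}\label{thm_main}
For every fixed $k\geq 10^7$, the number of $k$-critical graphs with vertex set $[n]$ is
$$2^{\left(1-\frac1{k-4}\right)n^2/2+o(n^2)}.$$
Moreover, for every $\gamma>0$, almost all of them can be made $(k-4)$-partite by deleting at most $\gamma n^2$ edges.
\end{theorem}

We begin the count with a regular partition, as Erd\H{o}s, Frankl and R\"odl~\cite{EFR} did. We then fix a sparse set of edges and use criticality to restrict the others; Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} used maximality in this way to count maximal triangle-free graphs. Our restriction comes from a dimension count over $\mathbb F_2$. For earlier uses of linear algebra on critical graphs and hypergraphs, see~\cite{AZ,Lovasz,Stiebitz}.

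We need four standard tools. The first is Szemer\'edi's regularity lemma with a prescribed initial partition, and the second is a case of the accompanying embedding lemma. Both, together with the definition of an $\eps$-regular pair, can be found in~\cite{KS}.

\begin{theorem}\label{thm_reg}
For all $\eps>0$ and $k$ there is $M$ with the following property. Let $G$ be a graph on $n\geq M$ vertices whose vertex set is divided into at most $k$ parts. Then $V(G)$ has a partition $C_0,C_1,\dots,C_t$ with $t\leq M$ and $|C_0|\leq\eps n$ such that $C_1,\dots,C_t$ have the same size, each of them lies inside one of the given parts, and all but $\eps t^2$ of the pairs $(C_i,C_j)$ with $1\leq i<j\leq t$ are $\eps$-regular.
\end{theorem}

\begin{theorem}\label{thm_embed}
For all $h$ and $d>0$, the following holds when $\eps>0$ is small enough. If $C_1,\dots,C_h$ are disjoint vertex sets, every two of which form an $\eps$-regular pair of density at least $d$, and $C_i'\subseteq C_i$ satisfies $|C_i'|\geq |C_i|/64$ for each $i$, then some copy of $K_h$ has one vertex in each $C_i'$.
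\end{theorem}

The third is Tur\'an's theorem, in the stability form due to F\"uredi~\cite{Furedi}.

\begin{theorem}\label{thm_turan}
If a $K_{r+1}$-free graph on $t$ vertices has $(1-1/r)t^2/2-s$ edges, then $s\geq 0$, and the graph can be made $r$-partite by deleting at most $s$ edges.
\end{theorem}

The fourth is the construction of Haj\'os~\cite{Hajos} (see also~\cite{Toft95}), which lets us adjust the order of a critical graph.

\begin{theorem}\label{thm_hajos}
Let $k\geq 3$, let $G_1,G_2$ be disjoint $k$-critical graphs, and let $x_iy_i\in E(G_i)$ for $i=1,2$. Deleting these two edges, identifying $x_1$ with $x_2$ and adding the edge $y_1y_2$ produces a $k$-critical graph.
\end{theorem}

The odd wheels, and the graphs obtained from an odd wheel and $K_4$ by Theorem~\ref{thm_hajos}, give $4$-critical graphs of every order at least $6$. Joining them to $K_{k-4}$ gives $k$-critical graphs of every order at least $k+2$.

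Throughout, $r:=k-4$ and logarithms are to base $2$. The next two sections contain the proofs of Theorems~\ref{thm_lower} and~\ref{thm_main}.

\section{Proof of Theorem~\ref{thm_lower}}

In Dirac's example, the join of two odd cycles, every $5$-coloring would have to use some color on both sides. We create a similar conflict among $r$ independent sets, using $o(n)$ further vertices, in such a way that the edges between the sets can be chosen almost freely.

Call the $k-1$ colors $1,\dots,r$, red, blue and black. We may prescribe a list of allowed colors for each vertex: add one copy of $K_{k-1}$, whose vertices represent the colors, and join every other vertex to the representatives of the colors missing from its list.

We first recall the standard simulation of Boolean formulas by colorings. Given vertices $x,y$ and colors $a,b$, choose distinct colors $c,d\notin\{a,b\}$ and add an $x$--$y$ path whose three inner vertices have lists $\{a,c\}$, $\{c,d\}$, $\{d,b\}$, in this order. A coloring of $x$ and $y$ extends to the path unless $x$ has color $a$ and $y$ has color $b$. To forbid exactly one coloring $(a_1,a_2,a_3)$ of three vertices $x_1,x_2,x_3$, add a vertex $y$ with a list of three colors $b_1,b_2,b_3$, and forbid $(a_i,b_i)$ on $(x_i,y)$ for each $i$. A \emph{switch} is a vertex with a list of two colors, called \emph{on} and \emph{off}. By forbidding four triples we can force a new switch to be the AND, or the OR, of two given switches. Hence, for a formula with $L$ such gates, we can add $O(L)$ vertices so that a setting of the input switches extends to them if and only if it satisfies the formula.

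Let $s=\lfloor(\log n)/4\rfloor$. Take disjoint independent sets $A_1,\dots,A_r$, each arranged in $p$ rows and $2s$ columns, where $p\leq n/(2s)$ will be chosen below. The vertices of $A_i$ have the list $\{i,\text{red},\text{blue},\text{black}\}$. We attach the following switches to $A_i$.
\begin{itemize}
\item Each row is completely joined to its own switch, whose on color is $i$.
\item Each column is completely joined to two switches of its own, whose on colors are red and blue. The column is \emph{closed} if both are on.
\end{itemize}
The off color of all these switches is a fixed element of $[r]\setminus\{i\}$, which exists as $r\geq 2$. So a switch that is off has no effect on $A_i$. We impose the following condition on the switches.

\begin{quote}
$(*)$ There are $i<j$ such that $A_i$ and $A_j$ each have a row whose switch is on, $A_i$ has at least $s+1$ closed columns, and $A_j$ has at least one closed column.
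\end{quote}

This is expressed by a formula with $O(r^2(p+s4^s))=o(n)$ gates. So there are only $o(n)$ vertices outside $A:=A_1\cup\dots\cup A_r$, and we can choose $p$ so that $2sp=(1-o(1))n/r$ and the total number of vertices is at most $n-k-1$. Label them with distinct elements of $[n]$.

So far $A$ spans no edges. For all $i<j$, every $v\in A_j$ and every row of $A_i$, join $v$ to exactly $s$ of the $2s$ vertices in that row. The number of ways to do this is
$$\binom{2s}{s}^{\binom r2\cdot 2sp\cdot p}=2^{(1-o(1))\binom r2(2sp)^2}=2^{(1-1/r)n^2/2-o(n^2)}.$$
Let $G$ be any of the resulting graphs.

\medskip\noindent
{\bf Claim 1.} $G$ is not $(k-1)$-colorable, but $G-uv$ is $(k-1)$-colorable for every edge $uv$ of $G[A]$.

\begin{proof}
A proper coloring would satisfy $(*)$. A vertex in a closed column whose row switch is on must be black. So some row of $A_i$ has $s+1$ black vertices, and some $v\in A_j$ is black. This is impossible, since $v$ has only $s$ non-neighbors in that row.

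Now let $uv$ be an edge with $u\in A_i$, $v\in A_j$ and $i<j$. Let $S$ consist of $u$ and the $s$ non-neighbors of $v$ in the row of $u$. For $A_i$, turn on the switch of the row of $u$, all the blue switches, and the red switches of the columns meeting $S$. For $A_j$, turn on the switch of the row of $v$, all the red switches, and the blue switch of the column of $v$. Turn off all other row and column switches. Then $(*)$ holds. Color $S\cup\{v\}$ black, the rest of the row of $u$ red, and the rest of the row of $v$ blue. For each $h$, give the remaining vertices of $A_h$ color $h$. The only monochromatic edge is $uv$.
\end{proof}

Let $G'$ be a minimal subgraph of $G$ that is not $(k-1)$-colorable. Then $G'$ is $k$-critical, and by Claim~1 it contains every edge of $G[A]$. Since $n-|V(G')|+1\geq k+2$, there is a $k$-critical graph of this order. Combining it with $G'$ by Theorem~\ref{thm_hajos}, and keeping the labels on $V(G')$, we obtain a $k$-critical graph on $[n]$. This graph, the set $V(G')$ and the edge deleted from $G'$ together determine $G[A]$. So each graph on $[n]$ arises at most $2^nn^2$ times, and Theorem~\ref{thm_lower} follows.

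\section{Proof of Theorem~\ref{thm_main}}

Fix $k\geq 10^7$ and $\gamma>0$. Choose positive constants $\beta,\eta,d,\eps$ in this order, each sufficiently small in terms of $k$, $\gamma$ and the earlier ones, and let $n$ be large.

Every $k$-critical graph $G$ on $[n]$ has a proper $k$-coloring in which color $k$ is used only once. Apply Theorem~\ref{thm_reg} to its color classes. We get a set $C_0$ and \emph{clusters} $C_1,\dots,C_t$ of a common size $m>1$. Let $V_i$ be the union of the clusters of color $i$. Then $V:=[n]\setminus C_0$ is partitioned into the independent sets $V_1,\dots,V_{r+3}$. Let $R$ be the graph on the clusters in which two clusters are adjacent if they form an $\eps$-regular pair of density at least $d$. Let $F$ be the set of edges of $G$ that do not join two clusters adjacent in $R$. Then $|F|\leq(2\eps+d/2)n^2\leq dn^2$.

Make one such choice for every $G$. The \emph{type} of $G$ consists of the sets $C_i$ and $V_i$, the graph $R$ and the set $F$. As $d$ is small compared with $\eta$, there are at most $2^{\eta n^2/8}$ types. A type is \emph{large} if at least $2^{(1-1/r-\eta)n^2/2}$ graphs have it. The other types account for at most $2^{(1-1/r-\eta/2)n^2/2}$ graphs, which by Theorem~\ref{thm_lower} is a vanishing proportion of all $k$-critical graphs.

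Fix a large type, let $\T$ be the family of graphs of this type, and let $G$ be a uniformly random member of $\T$. Order the pairs $e\in\binom{[n]}2$ arbitrarily, let $X_e$ be the indicator of $e\in E(G)$, and define
$$\delta(e):=1-H(X_e\mid X_f:f<e)\in[0,1],$$
where $H$ denotes entropy. Since conditioning does not increase entropy, the chain rule gives
\begin{equation}\label{eq_chain}
H(X_e:e\in P)\geq |P|-\sum_{e\in P}\delta(e)
\end{equation}
for every set $P$ of pairs, with equality for $P=\binom{[n]}2$. Put $\delta(xx):=1$, and write $\delta(A,B):=\sum_{x\in A,\,y\in B}\delta(xy)$. As the type is large,
$$\delta([n],[n])=n^2-2\log|\T|\leq(1/r+\eta)n^2.$$
The \emph{loss} of a cluster $C$ is $\ell(C):=\delta(C,V)/(m|V|)$. The average loss of a cluster is
\begin{equation}\label{eq_avg}
\bar\ell=\frac{\delta(V,V)}{|V|^2}\leq\frac1r+2\eta.
\end{equation}
If $e$ does not join two clusters adjacent in $R$, then $X_e$ is determined by the type, so $\delta(e)=1$. In particular, at most $\ell(C)t$ clusters, including $C$ itself, are not adjacent to $C$.

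We will show that $R$ is almost $K_{r+1}$-free. Criticality is used through the following claim.

\medskip\noindent
{\bf Claim 2.} No $k$-critical graph has pairwise disjoint vertex sets $U,W,Z$, with $U$ and $W$ nonempty and independent, such that
\begin{itemize}
\item[(a)] every five vertices of $U\cup W$ are completely joined to some copy of $K_{k-5}$ that is disjoint from $U\cup W$, and
\item[(b)] for each $Y\in\{U,W\}$, every set of at most four vertices outside $Y\cup Z$ has at least $2|Z|+3$ common neighbors in $Y$.
\end{itemize}

\begin{proof}
Suppose that a $k$-critical graph $G$ has such sets. By (b) there is an edge $ab$ with $a\in U$ and $b\in W$. Let
$$U':=(N(b)\cap U)\setminus\{a\}\qquad\text{and}\qquad W':=(N(a)\cap W)\setminus\{b\}.$$
By (b) again, these sets are nonempty and the bipartite graph $G[U'\cup W']$ has minimum degree at least $2|Z|+2$. So it has more than $|Z|\cdot|U'\cup W'|$ edges. Consider the following condition on a spanning subgraph $D$ of $G[U'\cup W']$:
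\begin{equation}\label{eq_parity}
|N_D(x)\cap N_G(z)|\text{ is even for all }x\in U'\cup W'\text{ and }z\in Z.
\end{equation}
This is a homogeneous linear system over $\mathbb F_2$ with more unknowns than equations. Hence some $D$ satisfies~\eqref{eq_parity} and has an edge $uw$, where $u\in U'$ and $w\in W'$.

Take a proper $(k-1)$-coloring of $G-uw$. Then $u$ and $w$ have the same color. Since $ab$, $ub$ and $aw$ are edges, we may assume that $a$ has color $1$, $b$ has color $2$, and $u,w$ have color $3$. By (a), at most four colors appear on $U\cup W$, say colors from $\{1,2,3,4\}$.

The vertex $u$ has a neighbor $y$ of color $1$, as otherwise recoloring $u$ would give a proper $(k-1)$-coloring of $G$. Likewise $w$ has a neighbor $z$ of color $2$. Since $U$ and $W$ are independent, $y\notin U$ and $z\notin W$. Let $S:=N(y)\cap U'$ and $T:=N(z)\cap W'$, so that $u\in S$ and $w\in T$. Each vertex of $S\cup T$ has neighbors of colors $1$ and $2$, and therefore has color $3$ or $4$. A $u$--$w$ path in $G[S\cup T]-uw$ would have odd length and alternate between these two colors, which is impossible. So $uw$ lies on no cycle of $G[S\cup T]$. We now find such a cycle.

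If $y,z\in Z$, then by~\eqref{eq_parity} all degrees in $D[S\cup T]$ are even, so each of its edges lies on a cycle.

Otherwise, by symmetry, $y\notin Z$. The vertex $u$ has a neighbor $w'\in T\setminus\{w\}$: this follows from~\eqref{eq_parity} if $z\in Z$, and from (b) applied to $\{u,a,z\}$ if $z\notin Z$. By (b), the set $\{w,w',b,y\}$ has a common neighbor $u'\in U\setminus\{a,u\}$. Then $u'\in S$, and $uwu'w'$ is a cycle in $G[S\cup T]$.
\end{proof}

To obtain conditions (a) and (b), we show that sets with few common neighbors cost entropy. Let $A,B_1,\dots,B_h$ be fixed disjoint subsets of $[n]$ with $|B_1|=\dots=|B_h|=q\geq 1$, and let $B:=B_1\cup\dots\cup B_h$. A $5$-subset of $A$ is \emph{poor} in $G$ if it has fewer than $q/64$ common neighbors in some $B_j$.

\medskip\noindent
{\bf Claim 3.} For each $G\in\T$ we can choose a set $Z(G)$ meeting all its poor sets, so that
$$\mathbb E|Z(G)|\leq\frac{1000}{q}\big(\delta(A,B)+2n\log(n+1)\big).$$

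\begin{proof}
For each $G$ choose a maximal family of disjoint poor sets, and mark each member with an index $j$ that makes it poor. Let $\mathcal Y$ be this marked family and let $Z(G)$ be its union. There are at most $(n+1)^{2n}$ possibilities for $\mathcal Y$, since it suffices to specify for each covered vertex the least element and the mark of its set.

In a uniformly random bipartite graph between five vertices and $q$ vertices, the number of common neighbors of the five is binomial with mean $q/32$. By Chernoff's inequality, it is less than $q/64$ with probability at most $e^{-q/256}\leq 2^{-q/200}$. The members of $\mathcal Y$ are disjoint, so given $\mathcal Y$ there are at most $2^{|A||B|-q|\mathcal Y|/200}$ possibilities for the edges between $A$ and $B$. By~\eqref{eq_chain},
$$|A||B|-\delta(A,B)\leq H(X_{xy}:x\in A,\,y\in B)\leq 2n\log(n+1)+|A||B|-\frac{q}{200}\,\mathbb E|\mathcal Y|.$$
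The claim follows, as $|Z(G)|=5|\mathcal Y|$.
\end{proof}

Call a copy of $K_{r+1}$ in $R$ \emph{light} if the losses of its clusters sum to at most $1+3/r$.

\medskip\noindent
{\bf Claim 4.} $R$ has no light copy of $K_{r+1}$.

\begin{proof}
Let $\alpha_i:=|V_i|/|V|$ and $N:=|V|/r$. Since $\delta=1$ inside each $V_i$, inequality~\eqref{eq_avg} gives
\begin{equation}\label{eq_classes}
\sum_{i=1}^{r+3}\Big(\alpha_i-\frac1{r+3}\Big)^2+\sum_{i=1}^{r+3}\frac{\delta(V_i,V\setminus V_i)}{|V|^2}=\bar\ell-\frac1{r+3}\leq\frac4{r^2}.
\end{equation}
So $\alpha_i\leq 3/r$ for all $i$. Also, as $1/(r+3)\geq 0.99/r$, fewer than $500$ indices $i$ have $|V_i|<0.9N$.

Suppose that there is a light copy of $K_{r+1}$. Its clusters have different colors, so we may assume that they are $C_1,\dots,C_{r+1}$ with $C_i\subseteq V_i$. Only two colors are left out, so
\begin{equation}\label{eq_clique}
\sum_{i=1}^{r+1}\frac{\delta(C_i,V\setminus V_i)}{m|V|}=\sum_{i=1}^{r+1}\big(\ell(C_i)-\alpha_i\big)\leq 1+\frac3r-\Big(1-\frac6r\Big)=\frac9r.
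\end{equation}
For $j\in[r+1]$ let
$$\Delta_j:=\frac{\delta(V_j,V\setminus V_j)}{N}+\sum_{i\in[r+1]\setminus\{j\}}\frac{\delta(V_j,C_i)}{m}.$$
By~\eqref{eq_classes} and~\eqref{eq_clique}, $\sum_j\Delta_j\leq 4N+9N$. So at most $13r/14$ indices $j$ have $\Delta_j>14N/r$. Hence there are two indices $j\in[r+1]$, say $1$ and $2$, with $|V_j|\geq 0.9N$ and $\Delta_j\leq 14N/r$.

Apply Claim~3 three times, with $(A;B_1,\dots,B_h)$ equal to
$$(V\setminus V_1;\,V_1),\qquad(V\setminus V_2;\,V_2),\qquad(V_1\cup V_2;\,C_3,\dots,C_{r+1}).$$
Let $Z$ be the union of $C_0$ and the three resulting sets. Then
$$\mathbb E|Z|\leq\eps n+\frac{1000}{0.9}(\Delta_1+\Delta_2)+O(\log n)\leq\frac{32000N}{r}\leq\frac N{300}.$$
Fix $G\in\T$ with $|Z|\leq N/300$, and let $U:=V_1\setminus Z$ and $W:=V_2\setminus Z$.

By the third application, every five vertices of $U\cup W$ have at least $m/64$ common neighbors in each of the $r-1=k-5$ clusters $C_3,\dots,C_{r+1}$. So Theorem~\ref{thm_embed} gives (a).

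A set of at most four vertices outside $U\cup Z$ lies in $V\setminus(V_1\cup Z)$, and extends to a $5$-subset of this set. By the first application, the number of its common neighbors in $U$ is at least
$$\frac{0.9N}{64}-\frac N{300}>\frac N{100}\geq 2|Z|+3.$$
The second application gives the same bound for $W$. So (b) holds too, contradicting Claim~2.
\end{proof}

The next claim adapts the greedy method for finding cliques with a large degree sum, due to Faudree~\cite{Faudree} and Bollob\'as and Nikiforov~\cite{BN}.

\medskip\noindent
{\bf Claim 5.} $R$ can be made $K_{r+1}$-free by deleting at most $2\beta r^2t$ clusters.

\begin{proof}
We first show that every cluster has loss greater than $1/r-\beta$. Suppose not. Choose clusters one at a time, each of minimum loss among the common neighbors of the earlier ones. Let $\lambda_1\leq\lambda_2\leq\cdots$ be their losses and let $\sigma_j:=\lambda_1+\dots+\lambda_j$. By assumption $\lambda_1\leq 1/r-\beta$.

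The $i$th choice removes at most $\lambda_it$ clusters from the current common neighborhood, and all of them have loss at least $\lambda_i$. So if $\sigma_j<1$, then a $(j+1)$st choice is possible, and
\begin{equation}\label{eq_greedy}
\bar\ell\geq\lambda_{j+1}-\sum_{i=1}^j\lambda_i(\lambda_{j+1}-\lambda_i)=\sum_{i=1}^j\lambda_i^2+(1-\sigma_j)\lambda_{j+1}.
\end{equation}

We claim that $\sigma_j\leq 1-\beta^2/2$ for all $j\leq r$. This is true for $j=1$. If it holds for some $j<r$ and fails for $j+1$, then $\lambda_{j+1}>1-\sigma_j-\beta^2/2$, so~\eqref{eq_greedy} gives
$$\bar\ell\geq\sum_{i=1}^j\lambda_i^2+(1-\sigma_j)^2-\beta^2/2.$$
Extend $\lambda_1,\dots,\lambda_j,1-\sigma_j$ by zeros to a list $x_1,\dots,x_r$. Its sum is $1$, so $\sum x_i^2=1/r+\sum(x_i-1/r)^2\geq 1/r+\beta^2$. Thus $\bar\ell\geq 1/r+\beta^2/2$, contradicting~\eqref{eq_avg}.

So the process yields a copy of $K_{r+1}$. By~\eqref{eq_avg}, \eqref{eq_greedy} and the Cauchy--Schwarz inequality,
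$$(1-\sigma_r)\lambda_{r+1}\leq\frac{1-\sigma_r^2}{r}+2\eta,\qquad\text{so}\qquad\lambda_{r+1}\leq\frac2r+\frac{4\eta}{\beta^2}\leq\frac3r.$$
This copy is light, contradicting Claim~4.

Hence $\ell(C)-1/r+\beta$ is positive for every cluster $C$, and by~\eqref{eq_avg} its average is at most $2\beta$. So at most $2\beta r^2t$ clusters have loss greater than $1/r+1/r^2$. A copy of $K_{r+1}$ among the other clusters would be light, so there is none.
\end{proof}

By Claim~5, we can make $R$ into a $K_{r+1}$-free graph by deleting at most $2\beta r^2t^2$ edges. A member of $\T$ is determined by its edges between clusters adjacent in $R$. So Theorem~\ref{thm_turan} gives
$$(1-1/r-\eta)n^2/2\leq\log|\T|\leq e(R)m^2\leq(1-1/r)n^2/2+2\beta r^2n^2.$$
Summing over all types, we find that the number of $k$-critical graphs on $[n]$ is at most
$$2^{\eta n^2/8}\cdot 2^{(1-1/r)n^2/2+2\beta r^2n^2}\leq 2^{(1-1/r)n^2/2+\gamma n^2}.$$
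Together with Theorem~\ref{thm_lower}, this proves the first assertion.

For a large type we also have $e(R)\geq(1-1/r-\eta)t^2/2$. So by Claim~5 and Theorem~\ref{thm_turan}, $R$ can be made $r$-partite by deleting at most $5\beta r^2t^2$ edges. Deleting from $G\in\T$ the edges between the corresponding clusters, and the edges of $F$, leaves an $r$-partite graph. This removes at most $(5\beta r^2+d)n^2\leq\gamma n^2$ edges. Almost every $k$-critical graph has a large type, so the second assertion follows.

\section{Concluding remarks}

The proof also determines the typical number of edges. In a large type, Chernoff's inequality shows that at most $2^{e(R)m^2+1}e^{-4\gamma^2n^2}$ graphs have a number of edges outside $F$ that differs from $e(R)m^2/2$ by more than $\gamma n^2$. Summed over all types, this is negligible. So for $k\geq 10^7$, almost every $k$-critical graph has $\big(1-\frac1{k-4}+o(1)\big)n^2/4$ edges.

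We did not optimize the bound $10^7$, which is needed only in Claim~4. That claim relies on $1/(k-4)$ being close to $1/(k-1)$, so small values of $k$ seem to require a different argument. We do not know whether Theorem~\ref{thm_lower} is sharp for $6\leq k<10^7$. For $k=6$ it gives $2^{n^2/4-o(n^2)}$ graphs. The formula cannot extend to $k=5$, where it would contradict R\"odl's bound, and the cases $k=4$ and $k=5$ remain open as well.

\begin{thebibliography}{99}

\bibitem{AZ} H.~L. Abbott and B.~Zhou, On a conjecture of Gallai concerning complete subgraphs of $k$-critical graphs, \emph{Discrete Math.} 100 (1992), 223--228.

\bibitem{BP} J.~Balogh and \v{S}.~Pet\v{r}\'{i}\v{c}kov\'{a}, The number of the maximal triangle-free graphs, \emph{Bull. London Math. Soc.} 46 (2014), 1003--1006.

\bibitem{BN} B.~Bollob\'as and V.~Nikiforov, The sum of degrees in cliques, \emph{Electron. J. Combin.} 12 (2005), N21.

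\bibitem{Dirac} G.~A. Dirac, A property of $4$-chromatic graphs and some remarks on critical graphs, \emph{J. London Math. Soc.} 27 (1952), 85--92.

\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl and V.~R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{EKR} P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie, Tomo II}, Accad. Naz. Lincei, Rome, 1976, 19--27.

\bibitem{Faudree} R.~Faudree, Complete subgraphs with large degree sums, \emph{J. Graph Theory} 16 (1992), 327--334.

\bibitem{Furedi} Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{Hajos} G.~Haj\'os, \"Uber eine Konstruktion nicht $n$-f\"arbbarer Graphen, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 10 (1961), 116--117.

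\bibitem{KS} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, J\'anos Bolyai Math. Soc., Budapest, 1996, 295--352.

\bibitem{Lovasz} L.~Lov\'asz, Chromatic number of hypergraphs and linear algebra, \emph{Studia Sci. Math. Hungar.} 11 (1976), 113--114.

\bibitem{LMY} C.~Luo, J.~Ma and T.~Yang, On the maximum number of edges in $k$-critical graphs, arXiv:2301.01656.

\bibitem{Stiebitz} M.~Stiebitz, Subgraphs of colour-critical graphs, \emph{Combinatorica} 7 (1987), 303--312.

\bibitem{Toft70} B.~Toft, On the maximal number of edges of critical $k$-chromatic graphs, \emph{Studia Sci. Math. Hungar.} 5 (1970), 461--470.

\bibitem{Toft95} B.~Toft, Colouring, stable sets and perfect graphs, in \emph{Handbook of Combinatorics, Vol.~1}, Elsevier, Amsterdam, 1995, 233--288.

\end{thebibliography}

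\end{document}
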